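\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\tih}{\widetilde h}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\title{Sharp Validity Time of Regularized Renormalization Group Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long an exactly solvable renormalization group (RG) map can
follow the orbits of a symplectic map near a non-resonant elliptic fixed point.
In any dimension we construct a resummed symplectic RG map that is valid for
$\ep^{-(1/4-o(1))K}$ iterations. Here $\ep$ measures the nonlinearity and $K$ is
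the order of the first resonance met by the nonlinear frequencies. For the cubic
maps of Goto and Nozaki and their analogues in all dimensions, we prove that no
reduction of this type can improve the constant $1/4$, outside a set of
parameters whose measure tends to zero with $\ep$.
\end{abstract}

\section{Introduction}

Singular perturbation methods describe a weakly nonlinear oscillation by a
simpler equation for its amplitudes. The renormalization group (RG) method
\cite{CGO,GMN} finds this equation by absorbing secular terms into the constants
of integration. Goto and Nozaki \cite{GN} observed that, for a symplectic map,
the truncated amplitude equation is not symplectic. They repaired it by
exponentiation and obtained exactly solvable, or regularized, RG maps in
dimensions two and four. They also noticed numerically that the predicted
rotation number fails where a new resonance appears. The method was later
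applied to the H\'enon map \cite{TD} and extended to low-order resonant islands
\cite{GN2}. These calculations are of low order, and they leave open how long the
best regularized RG map remains valid.

Rigorous estimates come from optimal truncation of the Birkhoff normal form
\cite{G,BMT}; see \cite{GV,GP} for recent work on maps. For Diophantine
frequencies of exponent $\tau$ they give times $\exp(c\ep^{-b})$ with
$b\le1/(\tau+1)$. In two dimensions, Krikorian \cite{Kr} bounded the measure of
the complement of the invariant curves by $\exp(-\ep^{-1/(\tau+1)+o(1)})$. He
showed by perturbing the map that this power of $\ep$ is optimal. The idea that
high-order resonances govern such remainders is developed in \cite{MG}. Doubly
exponential stability \cite{BFN} is a different matter, since it confines the
actions without predicting the phases. To our knowledge, neither the asymptotics
of the exponent nor a matching bound for explicit maps has been obtained.

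The purpose of this paper is to supply both. We prove that the best validity
time $\cT$ obeys
\begin{equation}\label{law}
\log\cT=\Big(\frac14+o(1)\Big)K\log\frac1\ep ,
\end{equation}
where $K$ is the order of the first resonance crossed. The lower bound holds for
general analytic maps. Equality holds, in measure with respect to the parameters,
for an explicit family that contains both nonlinear elliptic examples of
\cite{GN}. The main difficulty is to exclude cancellations in resonant
coefficients of unbounded order. We do this by averaging their logarithms over
Galois conjugates.

Several tools are borrowed. The elimination of harmonics follows the scheme of
P\"oschel \cite{Po}, and the counting of small divisors is Siegel's \cite{Si}.
Divisors of constant sign were exploited by Davie \cite{Da}, and potential theory
in parameters was applied to normal forms by P\'erez-Marco \cite{PM}.

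In section 2, the validity time is defined and the result is explained for a
two-dimensional map. In section 3, the resummed RG map is constructed for a
general symplectic map. In section 4, its optimality is proved for coupled cubic
maps of any dimension.

\section{Two-dimensional Non-linear Symplectic Map}

The basic example of \cite{GN} is
\begin{equation}\label{map1}
x_{n+1}-2\cos\theta\,x_n+x_{n-1}=2\ep Jx_n^3,\qquad J=2-2\cos\theta,\quad 0<\theta<\pi .
\end{equation}
Rescaling $x$ removes $\ep$ from the equation and places the motions of size one
in a neighbourhood of the origin of size $r=\sqrt\ep$. We use this scaling
throughout. Define the amplitude $A\in\C$ by
\begin{equation}\label{amp}
x_n=(A+A^*)/s,\qquad x_{n-1}=(Ae^{-i\theta}+A^*e^{i\theta})/s,\qquad s=\sqrt{2\sin\theta}.
\end{equation}
The map becomes $F(A)=e^{i\theta}(A-2iJx_n^3/s)$. With the linear rotation kept
in the amplitude, its lowest-order regularized RG map is
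$A\mapsto A\exp i(\theta+B|A|^2)$, where $B=-6/(4-J)$.

We now define the class of all such approximations, for $A\in\C^d$. We use the
maximum norm, except that $|k|=\sum|k_j|$ for integer vectors. Put
$I_j=|A_j|^2$ and $\mathbb D_r=\{|A|\le r\}$.

\medskip\noindent{\bf Definition.}
A \emph{reduction} consists of a map $W:\mathbb D_r\to\C^d$ and an RG map
\begin{equation}\label{rg}
T(A)_j=A_j\exp\big(i\Omega_j(I)\big),\qquad \Omega:[0,\ep]^d\to\R^d,
\end{equation}
such that $|W-\id|\le r^{3/2}$, $\mathrm{Lip}(W-\id)\le1/2$ and
$\mathrm{Lip}\,\Omega\le1/r$. It is \emph{valid up to time $t$} if
\begin{equation}\label{valid}
|F^n(W(A))-W(T^nA)|\le r^3\qquad(A\in\mathbb D_r,\ 0\le n\le t).
\end{equation}
The \emph{validity time} $\cT=\cT(\ep)$ is the supremum of such $t$ over all
reductions.
\medskip

The map $W$ restores the higher harmonics, and (\ref{valid}) asks for a relative
error $\ep$. For small $\ep$, the exponentiated RG map of any fixed order gives a
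reduction. We require neither smoothness nor symplecticity of a competitor.

For (\ref{map1}), the lowest-order frequencies on $\mathbb D_r$, divided by
$\pi$, fill the interval
\[
[\theta/\pi-\Delta,\ \theta/\pi],\qquad \Delta=\frac{6\ep}{\pi(4-J)} .
\]
Let $q$ be the smallest denominator of a fraction in this interval. The case
$d=1$ of Theorem \ref{th2} below has $K=2q$, and states that
\begin{equation}\label{q}
\frac{\log\cT}{q\log(1/\ep)}\longrightarrow\frac12\qquad\text{in measure with respect to }\theta .
\end{equation}

This determines the statistics of $\cT$. Let an interval of length $\Delta$ have
its centre uniformly distributed in any fixed subinterval of $[0,1]$. By
\cite[Proposition 1]{Ma} (see also \cite{CH}), $\sqrt\Delta\,q$ then has a
limiting law as $\Delta\to0$, with density
\[
\frac6{\pi^2}\times\begin{cases}
y,&0\le y\le1,\\
-y+2y^{-1}+4y^{-1}\log y,&1\le y\le2,\\
-y+2y^{-1}+2y\sqrt{\frac14-y^{-2}}-4y^{-1}\log\Big(\frac12+\sqrt{\frac14-y^{-2}}\Big),&y\ge2 .
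\end{cases}
\]
Our $\Delta/\ep$ is nearly constant on short intervals of $\theta$, and $q$ is
monotone under inclusion of intervals. Hence (\ref{q}) shows that
$2\sqrt\Delta\,\log\cT/\log(1/\ep)$ has the same limiting law when $\theta$ is
uniform in a compact subinterval of $(0,\pi)$.

\section{General Symplectic Map}

\subsection{Elimination of Harmonics}

Let $F$ be a real analytic symplectic map near $0\in\C^d\simeq\R^{2d}$, with
linear part $S_\theta:A_j\mapsto e^{i\theta_j}A_j$. Put $\Lambda=\Z^d$. If $F$
commutes with each sign change $A_j\mapsto-A_j$, we may take $\Lambda=2\Z^d$
instead. Constants $C,c>0$ are independent of $r$, which is always small enough.

We replace $(A,A^*)$ by independent variables $(z,w)$ and put $I_j=z_jw_j$.
Hamilton's equations are $\dot z=i\partial_wH$, $\dot w=-i\partial_zH$, and we
write $\dot f=\{f,H\}$. The harmonic $f^{[k]}$ is the $k$-th Fourier coefficient
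of $\varphi\mapsto f(e^{i\varphi}z,e^{-i\varphi}w)$. The symbol $O_m$ denotes a
function vanishing to order at least $m$ at the origin.

The maps $A\mapsto t^{-1}S_{-\theta}F(tA)$, $0\le t\le1$, form a symplectic
isotopy starting at the identity. Let $G_t=O_3$ be its Hamiltonian. Then $F$ is
the time-one map of $\theta\cdot I+G_t\circ S_{-t\theta}$. This Hamiltonian is
analytic near $0$, continuous in $t\in[0,1]$, and has harmonics only in $\Lambda$.

Consider $H=h(I)+f(t,z,w)$ and a finite symmetric set
$S\subset\Lambda\setminus\{0\}$. Define the projection
\[
\Pi f=\sum_{k\in S}f^{[k]}+f^{[0]}-\int_0^1f^{[0]}dt .
\]
For $p$ in its range, the equation $\partial_t\chi+\{\chi,h\}=p$ with
$\chi(0)=\chi(1)$ is solved by $\chi^{[0]}=\int_0^tp^{[0]}du$ and, with
$\omega=\nabla h(I)$,
\begin{equation}\label{hom}
\chi^{[k]}(t)=e^{-ik\cdot\omega t}\Big(\frac1{e^{ik\cdot\omega}-1}\int_0^1+\int_0^t\Big)
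e^{ik\cdot\omega u}p^{[k]}(u)\,du\qquad(k\in S).
\end{equation}
Let $X_t^u$ be the time-$u$ flow of $\chi(t,\cdot)$ with $t$ frozen. The
substitution $X_t^1$ turns $H$ into
$H\circ X_t^1-\int_0^1\partial_t\chi\circ X_t^u\,du$, which equals
\begin{equation}\label{step}
h+f-p+\mathcal R,\qquad \mathcal R=f\circ X_t^1-f-\int_0^1(p\circ X_t^u-p)\,du .
\end{equation}
Since $X_0^1=X_1^1$, the two time-one maps are conjugate.

Suppose that $k\cdot\theta\notin2\pi\Z$ for $k\in\Lambda$, $0<|k|\le M$. Apply
this step with $h=\theta\cdot I$ to the Taylor terms of degrees $3,\dots,M$ in
turn. This gives analytic symplectic maps $\Psi_t=\id+O_2$, with $\Psi_0=\Psi_1$,
that bring the Hamiltonian to the Birkhoff form
\begin{equation}\label{bnf}
h(I)+f,\qquad h=\theta\cdot I+\tfrac12I\cdot BI+\cdots,\qquad f=O_{M+1},
\end{equation}
with $h$ a polynomial. From now on $h$ and $f$ have this meaning.

We next eliminate a growing number of harmonics, without expanding the divisors
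in $I$. For $U\subset\C^d$ let $U_\rho$ be its open $\rho$-neighbourhood, and put
\[
\cD(R,\rho)=\{(z,w):\ |z|,|w|<R,\ I\in U_\rho\}.
\]
The actions in this domain will be of size $r^2$, while $R$ will be almost of
size one. This is what produces the factor $\log(1/\ep)$ in (\ref{law}).

\begin{lemma}\label{elim}
Fix $0<\eta\le10^{-6}$, $L\ge4$ and $M\ge20L/\eta$. Put $R=r^\eta$ and
$\rho=r^L$, and let $U\subset\{|I|\le Cr^2\}$. Suppose that $\#S\le r^{-L}$ and
\[
|\mathrm{Im}\,k\cdot\nabla h|\le1,\qquad|e^{ik\cdot\nabla h}-1|\ge r^L
\qquad\text{on }U_\rho\text{ for }k\in S .
\]
For any integer $n\le r^{-L}$ there are symplectic maps
$\Phi_t:\cD(R/2,\rho/2)\to\cD(R,\rho)$, with $\Phi_0=\Phi_1$, that turn $h+f$
into $h+f'$, where
\[
|\Phi_t-\id|\le r^{14L},\qquad|f'|\le r^{18L},\qquad|\Pi f'|\le r^{18L+n}.
\]
The construction preserves reality, the lattice $\Lambda$, and holomorphic
dependence on parameters. If $0\in U$, then $\Phi_t=\id+O_2$, $f'=O_3$ and
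$\Pi f'=O_{n+3}$.
\end{lemma}

\begin{proof}
Perform $n$ steps (\ref{step}) with $p=\Pi f$, keeping $h$ fixed. At each step
reduce the two radii by $R/2n$ and $\rho/2n$. A ball of radius $\rho/8n$ about a
point of the new domain lies in the old one.

Initially $|f|\le r^{20L}$. Since $\|\Pi\|\le3r^{-L}$, we have
$|p|\le3r^{19L}$. Suppose that $|f|,|p|\le r^{18L}$ at some step. By (\ref{hom}),
$|\chi|\le Cr^{-2L}|p|$. Cauchy's inequality gives
\[
|X_t^u-\id|\le Cr^{-4L}|p|,\qquad
|\mathcal R|\le Cr^{-4L}(|f|+|p|)|\chi|\le Cr^{12L}|p| .
\]
In particular the flow stays in the old domain. The next $p$ is $\Pi\mathcal R$,
so its norm is at most $r|p|$. Summing geometric series closes the induction and
gives the three bounds.

All operations preserve the stated structures. If $0\in U$, then $\chi$ vanishes
at the origin at least to the order of $p$, and $\mathcal R$ to a higher order.
\end{proof}

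Write $k=k^+-k^-$ with nonnegative vectors of disjoint supports. If all
$I_j\neq0$, the fibre of $\cD$ over $I$ is a product of annuli, on which the
complex rotations act transitively. Hence
$f'^{[k]}=z^{k^+}w^{k^-}f'_k(t,I)$, and this extends to all $I$ by continuity.
Evaluate at the point with $z_j=R/4$ for $k_j\ge0$ and $w_j=R/4$ for $k_j<0$.
This shows that $f'_k$ is holomorphic on $U_{\rho/2}$, and that
\begin{equation}\label{harm}
|f'_k|\le r^{18L}(4/R)^{|k|}.
\end{equation}
For $|z|,|w|<2r$ it follows that
\begin{equation}\label{tail}
\sum_{|k|\ge K}|f'^{[k]}|\le r^{18L}\sum_{|k|\ge K}(8r^{1-\eta})^{|k|}\le Cr^{18L+(1-2\eta)K}.
\end{equation}
We define the \emph{resummed Hamiltonian} by
\[
\tih(I)=h(I)+\int_0^1f'_0(t,I)\,dt .
\]
On $U_{\rho/4}$, the derivatives of $\tih-h$ up to order three are $O(r^{15L})$.

\subsection{Resummed RG Map}

\begin{theorem}\label{th1}
Fix $N\ge1$ and $0<\eta\le10^{-6}$. Put $L=(d+3)N$, let $M\ge20L/\eta$, and let
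$F$ and $h$ be as in (\ref{bnf}). Suppose that $r$ is small and that an integer
$1\le K\le r^{-N}$ satisfies
\begin{equation}\label{nr}
|e^{ik\cdot\nabla h(I)}-1|\ge r^N\qquad(I\in[0,\ep]^d,\ k\in\Lambda,\ 0<|k|<K).
\end{equation}
Then there is a reduction, with $W$ and $T$ analytic and symplectic and with
$\Omega=\nabla\tih$, that is valid up to time $\ep^{-(1-2\eta)K/4}$. The
threshold for $r$ is uniform on compact analytic families satisfying the
hypothesis of (\ref{bnf}).
\end{theorem}

\begin{proof}
Take $U=[0,\ep]^d$, $S=\{k\in\Lambda:0<|k|<K\}$ and $n=K$. Passing from $U$ to
$U_\rho$ changes $k\cdot\nabla h$ by $O(K\rho)=o(r^N)$, so Lemma \ref{elim}
applies. The new Hamiltonian is $\tih+G$, where
$G=\Pi f'+\sum_{|k|\ge K}f'^{[k]}$. By (\ref{tail}) and Cauchy's inequality, the
vector field of $G$ is bounded by
\[
\delta=r^{16L+(1-2\eta)K}
\]
at real points with $I\in U_{\rho/8}$.

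Along an orbit starting in $\mathbb D_r$, each $|A_j|$ changes by at most
$\delta t$. Differentiating $A_j(t)e^{-it\Omega_j(I(0))}$ therefore gives
\[
|A_j(t)-A_j(0)e^{it\Omega_j(I(0))}|\le\delta t+Cr^2\delta t^2\le\delta(1+t)^2 .
\]
For $t\le r^{-(1-2\eta)K/2}$ this is at most $4r^{16L}$, so the orbit does stay
in the region considered. The map $W=\Psi_0\circ\Phi_0$ satisfies
$W-\id=O(r^2)$ and $DW-\id=O(r)$ there, and $\mathrm{Lip}\,\Omega=O(1)$. Thus
$(W,T)$ is a reduction, and (\ref{valid}) follows.
\end{proof}

No twist condition is used. For example, suppose
$|e^{ik\cdot\theta}-1|\ge c|k|^{-\tau}$ for all $k\ne0$. Since
$\nabla h-\theta=O(\ep)$, condition (\ref{nr}) holds with $N=3$ and $K$ a small
multiple of $\ep^{-1/(\tau+1)}$. Hence
$\cT\ge\exp\big(c\ep^{-1/(\tau+1)}\log(1/\ep)\big)$ for all small $\ep$.

\section{Coupled Symplectic Map of Arbitrary Dimension}

In the scaling of section 2, consider the $2d$-dimensional map
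\begin{equation}\label{model}
x_{j,n+1}-2\cos\theta_j\,x_{j,n}+x_{j,n-1}=\partial_jV(x_n),\qquad
V=\sum_j\frac{J_j}2x_j^4+\sum_{i<j}2a_{ij}x_i^2x_j^2,
\end{equation}
with $J_j=2-2\cos\theta_j$, $\theta\in(0,\pi)^d$ and real couplings
$a_{ij}=a_{ji}$. The cases $d=1,2$ are the two- and four-dimensional maps of
\cite{GN}.

Define $A_j$ and $s_j$ by (\ref{amp}). Then $F$ is the time-one map of
$\theta\cdot I-V\circ S_{-t\theta}$, with $x_j=(z_j+w_j)/s_j$. This Hamiltonian
is holomorphic in $\theta$, and we take $\Lambda=2\Z^d$. Averaging $V$ gives
\[
B_{jj}=-\frac{3J_j}{2\sin^2\theta_j},\qquad
B_{ij}=-\frac{2a_{ij}}{\sin\theta_i\sin\theta_j}\quad(i\ne j).
\]
The order of the first resonance is
\[
K=\min\big\{|k|:\ k\in2\Z^d\setminus\{0\},\ k\cdot(\theta+BI)\in2\pi\Z
\text{ for some }I\in[0,\ep]^d\big\}.
\]
It depends only on the lowest-order RG map.

\begin{theorem}\label{th2}
Let $d\ge1$ and $\gamma>0$. In any compact set of parameters $(\theta,a)$, the
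inequalities
\[
\ep^{-(1/4-\gamma)K}\le\cT\le\ep^{-(1/4+\gamma)K}
\]
hold for the map (\ref{model}) outside a set whose Lebesgue measure tends to zero
as $\ep\to0$.
\end{theorem}

The proof also shows that $K$ is typically of the order of
$Q=\ep^{-1/(d+1)}$. We first estimate the coefficient of a resonance at zero
amplitude. We then continue it to finite amplitude, and show that the resonance
defeats every reduction.

\subsection{Resonant Coefficient}

Write $k\in2\Z^d\setminus\{0\}$ as $k=2gk_0$, with $k_0$ primitive and $g\ge1$.
Put $\lambda_j=e^{i\omega_j}$ and $\zeta=\lambda^{k_0}$, and define
\[
\Gamma_k=\{\omega\in(\R/2\pi\Z)^d:\ \zeta^2\text{ is a primitive $g$-th root of unity}\}.
\]
Thus $\omega\in\Gamma_k$ when $k$ is resonant and no shorter parallel vector of
$2\Z^d$ is resonant. The set $\Gamma_k$ is a finite union of parallel
$(d-1)$-dimensional tori, of total volume $O(|k|)$. For $d=1$, volume means
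cardinality. Let $\nu_k$ be the normalized volume. For $m\in2\Z^d$ there are two
cases.
\begin{itemize}
\item If $m$ is not parallel to $k$, then $\lambda^m$ is uniformly distributed on
the unit circle.
\item If $m$ is parallel to $k$ but not an integer multiple of it, then
$|\lambda^m-1|\ge4/g$.
\end{itemize}

Changing the signs of some pairs $(k_i,\omega_i)$, we assume in this subsection
that all $k_i\ge0$. Fix $j$ with $k_j>0$, and set $\theta=\omega$ in
(\ref{model}). The perturbation solution containing only positive harmonics has
components
\[
u_i(\xi)=\xi_i+\sum_{|l|\ge3}u_{i,l}\xi^l,\qquad l\ge0,\quad l\equiv e_i\bmod2,
\]
where $e_i$ is the $i$-th unit vector. Its coefficients satisfy
\begin{equation}\label{rec}
D_{i,l}u_{i,l}=[\partial_iV(u)]_l,
\end{equation}
where $[\,\cdot\,]_l$ is the coefficient of $\xi^l$ and
\[
D_{i,l}=2\cos(l\cdot\omega)-2\cos\omega_i
=\lambda^{-l}(\lambda^{l+e_i}-1)(\lambda^{l-e_i}-1).
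\]
For $3\le|l|\le|k|-3$ these divisors are nonzero $\nu_k$-almost everywhere. At
$l=k-e_j$ the divisor $D_{j,l}$ vanishes, and the secular term has the
coefficient
\[
b_k(\omega,a)=[\partial_jV(u)]_{k-e_j}.
\]
This is a real polynomial in $a$ of degree at most $|k|$. Let $\|b_k(\omega)\|$
be the largest modulus of its coefficients.

\begin{lemma}\label{arith}
As $|k|\to\infty$,
$\displaystyle\int\big|\log\|b_k\|\big|\,d\nu_k=o(|k|\log|k|)$.
\end{lemma}

\begin{proof}
Iterating (\ref{rec}) writes $b_k$ as a sum over at most $C^{|k|}$ ternary trees.
Each tree has $|k|-1$ leaves and $(|k|-2)/2$ vertices. A line has a type $i$ and
a multi-index $l$ that counts the leaves above it. A vertex with outgoing type
$i$ has either incoming types $(i,i,i)$ and weight $2J_i$, or incoming types
$(i,i',i')$ and weight $4a_{ii'}$. An internal line has weight $1/D_{i,l}$. At
least one tree exists, since we can attach pairs of leaves successively to a
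line of type $j$.

\emph{Non-vanishing.} Choose a monomial in $a$ that occurs in some tree, and let
$b(\omega)$ be its coefficient in $b_k$. At
$\omega^\circ=(2\pi/|k|)(1,\dots,1)$ all internal divisors are negative, because
$3\le|l|\le|k|-3$. All $J_i$ are positive. So all trees contributing to $b$ have
the same sign, and $b(\omega^\circ)\ne0$. At this point $\zeta=e^{i\pi/g}$ is a
primitive $2g$-th root of unity.

If $g$ is even, these roots are all the values of $\zeta$ on $\Gamma_k$. If $g$
is odd, the primitive $g$-th roots occur too. In that case choose $p$ with
$(k_0)_p$ odd. At $\omega^\circ+\pi e_p$, the number $\zeta=-e^{i\pi/g}$ is a
primitive $g$-th root. The $J_i$ are still positive, and exactly the divisors of
type $p$ have changed sign. Suppose a tree has $v$ vertices of weight $2J_p$ and
$v'$ vertices of weights $4a_{pi}$. Counting ends of lines shows that it has
$2v+v'-k_p/2$ internal lines of type $p$. The monomial fixes $v'$, so the signs
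again agree, and $b(\omega^\circ+\pi e_p)\ne0$.

\emph{Mean of the logarithm.} Write $b=P_1/P_2$, where
$P_2=\prod_m(\lambda^m-1)^{N_m}$ and $N_m$ is the largest number of factors
$\lambda^m-1$ in the divisors of a tree. Then $P_1$ is a Laurent polynomial in
$\lambda$ with integer coefficients. Complete $k_0$ to a basis of $\Z^d$, and
write $P_1=P_1(\zeta,y)$ with $y\in(\C\setminus\{0\})^{d-1}$.

The product of $P_1(\zeta,y)$ over a Galois orbit of $\zeta$ has integer
coefficients. It is nonzero, since one of its factors is nonzero by the preceding
step and the others are conjugate to that factor. The mean of the logarithm of
the modulus of a nonzero integer Laurent polynomial over the unit torus is
nonnegative, by Jensen's formula applied to one variable at a time. Therefore
$\int\log|P_1|\,d\nu_k\ge0$.

In $P_2$, a vector $m$ not parallel to $k$ contributes zero to the mean of the
logarithm. The remaining vectors are $m=2tk_0$ with $1\le t<g$. Lines with equal
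$|l|$ have disjoint sets of leaves, so
\[
N_m\le\frac{|k|}{|m|-1}+\frac{|k|}{|m|+1}\le\frac{3|k|}{|m|}=\frac{3g}t .
\]
Here $\lambda^m$ is uniformly distributed over the primitive $n$-th roots of
unity, with $n=g/\gcd(g,t)$. The $n$-th cyclotomic polynomial takes at $1$ the
value $p$ if $n$ is a power of a prime $p$, and the value $1$ otherwise. So the
mean of $\log|\lambda^m-1|$ is at most $2n^{-1}\log p$ in the first case, and
zero in the second. For a given $n$, the numbers $3g/t$ sum to at most
$3n(1+\log g)$. Summing over the prime powers that divide $g$, we obtain
\begin{equation}\label{mean}
\int\log\|b_k\|\,d\nu_k\ge-6(1+\log g)\log g .
\end{equation}

\emph{Upper bound.} Let $\delta_k$ be the minimum of $1$ and of all
$|\lambda^m-1|$ with $m\in2\Z^d$, $0<|m|<|k|$. For $y<1/|k|$ we have
$\nu_k(\delta_k\le y)\le C|k|^dy$. Hence
\begin{equation}\label{crude}
\int(\log\delta_k)^2d\nu_k\le C(\log|k|)^2,\qquad
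\log^+\|b_k\|\le C|k|+2|k|\log(1/\delta_k).
\end{equation}
Fix $n_0\ge6$ and $0<y<1$. Let $Y$ be the set on which $|\lambda^m-1|>2y$ for all
$m\in2\Z^d$ with $0<|m|\le n_0$. Primitive roots of unity of large order are
equidistributed, so the complement of $Y$ has measure at most $Cn_0^dy+o(1)$.

On $Y$, call an internal line critical if $|\lambda^m-1|\le y$ for one of
$m=l\pm e_i$. A critical line has more than $n_0-1$ leaves. Two nested critical
lines satisfy $|\lambda^{m-m'}-1|\le2y$. So their numbers of leaves differ either
by $2$, when $m=m'$, or by more than $n_0-2$.

Order the critical lines of a tree by nesting. There are at most $|k|/(n_0-2)$
minimal ones, and no more than that with two or more critical children. The same
bound holds for lines with a single critical child and a gap exceeding $n_0-2$,
because the corresponding sets of added leaves are disjoint. Two gaps of size $2$
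cannot be consecutive, since a difference of $4$ is excluded. So there are at
most $6|k|/(n_0-2)$ critical lines, and on $Y$
\[
\log^+\|b_k\|\le C|k|+2|k|\log\frac1y+\frac{12|k|}{n_0-2}\log\frac1{\delta_k}.
\]
Off $Y$ we use (\ref{crude}) and the Cauchy--Schwarz inequality. This gives
\[
\limsup_{|k|\to\infty}\frac1{|k|\log|k|}\int\log^+\|b_k\|\,d\nu_k
\le\frac C{n_0}+C(n_0^dy)^{1/2}.
\]
Let $y\to0$ and then $n_0\to\infty$. Together with (\ref{mean}), this proves the
lemma.
\end{proof}

\subsection{Continuation to Finite Amplitude}

The analytic function $\det B$ is not identically zero. It therefore suffices to
prove Theorem \ref{th2} on a closed box $\Theta\times\cA$ on which $B$ is
invertible. Take $N=3$, and $\eta,L,M$ as in Theorem \ref{th1}. Let
$\Theta'\subset\Theta$ be a compact set free of resonances of order at most $M$.
Let $C_1$ be a constant such that the Euclidean norm of $BI$ is at most $C_1\ep$
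for $I\in[0,\ep]^d$, throughout the box.

Fix $0<\kappa<1$, and let $\kappa Q\le|k|\le Q/\kappa$. Consider a point
$\omega\in\Gamma_k$ within $C_1\ep$ of $\Theta'$ such that
\begin{equation}\label{A}
|e^{il\cdot\omega}-1|\ge\ep\qquad\text{for all }l\in S:=\{l\in2\Z^d:\ 0<|l|<2|k|,\ l\ne\pm k\}.
\end{equation}
For complex $\theta=\omega+O(\ep)$, the equation $\nabla h(I)=\omega$ has a
solution $I^*(\theta)=O(\ep)$, holomorphic in $\theta$. Apply Lemma \ref{elim}
with $U=\{I^*(\theta)\}$, this $S$, and $n=2|k|$. Its hypotheses follow from
(\ref{A}), because $|k|\rho=o(\ep)$. The new Hamiltonian is
\begin{equation}\label{res}
\tih+f'^{[k]}+f'^{[-k]}+G,\qquad G=\Pi f'+\sum_{|l|\ge2|k|}f'^{[l]}.
\end{equation}
By the contraction principle, $\nabla\tih(I)=\omega$ has a unique solution in
$U_{\rho/8}$. It is holomorphic in $\theta$ and has the form
$I^\circ(\theta)=B^{-1}(\omega-\theta)+O(\ep^2)$. Define
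\[
c_k(\theta)=\int_0^1f'_k(t,I^\circ(\theta))\,e^{ik\cdot\omega t}\,dt .
\]
This function is holomorphic, and (\ref{harm}) gives
$|c_k(\theta)|\le\ep^{-\eta|k|}$.

\begin{lemma}\label{cont}
Suppose that (\ref{A}) holds and that
\begin{equation}\label{B}
|b_k(\omega,a)|\ge\ep^{2\eta|k|}.
\end{equation}
Then, in the real Euclidean ball of radius $C_1\ep$ about $\omega$,
\begin{equation}\label{C}
|c_k(\theta)|\ge\ep^{5\sqrt\eta\,|k|}
\end{equation}
outside a set of relative measure at most $C_de^{-1/\sqrt\eta}$, where $C_d$
depends only on $d$.
\end{lemma}

\begin{proof}
First let $\theta=\omega$, so that $I^*=I^\circ=0$ and $G=O_{2|k|}$. We may
assume $k\ge0$, since interchanging $z_i$ and $w_i$ where $k_i<0$ only changes
signs in what follows. Let $F'$ be the time-one map of (\ref{res}), and write
$c_k=c_k(\omega)$. Integrating Hamilton's equations and using $\lambda^k=1$, we
find
\[
F'^{\pm1}(z,0)=(\lambda^{\pm1}z,\ w^\pm)+O_{|k|},\qquad
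w_i^\pm=\mp\sqrt{-1}\,\lambda_i^{\mp1}c_k\,\partial_{z_i}z^k .
\]

Let $\hat u(z)$ be the value of $x$ at the point $\Psi_0\Phi_0(z,0)$. Its
component $\hat u_i=z_i/s_i+O_2$ is odd in $z_i$ and even in the other variables.
Equation (\ref{model}) gives
\[
\hat u_i(\lambda z)+\hat u_i(\lambda^{-1}z)-2\cos\omega_i\,\hat u_i(z)
-s_ic_k\,\partial_{z_i}z^k=\partial_iV(\hat u)+O_{|k|}.
\]
Up to degree $|k|-3$ this is the recursion (\ref{rec}) with $\xi_i=z_i/s_i$, and
its divisors are nonzero by (\ref{A}). The coefficient of $z^{k-e_j}$ in
component $j$ then gives
\[
c_k(\omega)=-\frac{b_k(\omega,a)}{k_j\prod_is_i^{k_i}} .
\]
Since $s_i\le\sqrt2$, we obtain $|c_k(\omega)|\ge\ep^{3\eta|k|}$.

We now use Cartan's estimate \cite[Chapter I, Theorem 11]{Le}. Let $\phi$ be
holomorphic in $|t|\le2et_0$, with $\phi(0)=1$, and let $H\ge2$. Then
$\log|\phi|\ge-H\log\max|\phi|$ in $|t|\le t_0$, outside discs whose radii sum to
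at most $6e^{3-H}t_0$.

Apply this to $c_k/c_k(\omega)$, which is bounded by $\ep^{-4\eta|k|}$, on each
complexified real line through $\omega$. Take $t_0=C_1\ep$ and $H=1/\sqrt\eta$.
Outside the discs, $|c_k|\ge\ep^{(3\eta+4\sqrt\eta)|k|}$. Integration in polar
coordinates finishes the proof.
\end{proof}

\subsection{Motion near the Resonance}

\begin{lemma}\label{pend}
Fix $\beta>0$. Suppose that $\theta\in\Theta'$ is within $C_1\ep$ of $\omega$,
that (\ref{A}) and (\ref{C}) hold, that
$I^\circ\in\ep[\beta/3,1-\beta/3]^d$, and that
\begin{equation}\label{D}
|k\cdot Bk|\ge\ep^{1/2}|k|^2 .
\end{equation}
Then $\cT\le\ep^{-(1/4+5\sqrt\eta)|k|}$ for small $\ep$.
\end{lemma}

\begin{proof}
Put $E=r^{|k|}$. Since $|k|\to\infty$, every fixed power of $r$ or of $|k|$ is
$E^{o(1)}$. We use the variables $z_j=\sqrt{I_j}e^{i\varphi_j}$ in the real region
$|I-I^\circ|\le E^{0.46}$. By (\ref{harm}), (\ref{tail}) and Cauchy's inequality,
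the first and second derivatives of $f'^{[\pm k]}$ are $O(E^{0.97})$ there. Those
of $G$ are $O(E^{1.9})$.

\emph{Reduction to a pendulum.} During one unit of time, $I$ changes by
$O(E^{0.97})$ and $\varphi(t)=\varphi+\omega t+O(E^{0.46})$. Integrating
$\dot I=-\partial_\varphi H$ gives
\begin{equation}\label{dI}
I_{n+1}-I_n=k\alpha\sin(k\cdot\varphi_n+\arg c_k)+O(E^{1.42}),
\end{equation}
where $\alpha=2|c_k(\theta)|\prod_j(I^\circ_j)^{|k_j|/2}$. Put
\[
\sigma=k\cdot\nabla^2\tih(I^\circ)k,\qquad\mu^2=|\sigma|\alpha,\qquad
v_n=k\cdot(\nabla\tih(I_n)-\omega).
\]
Since $\nabla^2\tih=B+O(\ep)$, condition (\ref{D}) gives
$\frac12\ep^{1/2}|k|^2\le|\sigma|\le C|k|^2$. The two bounds on $c_k$ then give
\begin{equation}\label{mu}
E^{0.51}\le E^{1/2+8\sqrt\eta}\le\mu\le E^{0.48}.
\end{equation}
Let $\psi_n=k\cdot\varphi_n-nk\cdot\omega+\arg c_k$, with the angles lifted
continuously, and add $\pi$ to it if $\sigma>0$. Then
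\begin{equation}\label{pe}
\psi_{n+1}=\psi_n+v_n+O(E^{0.9}),\qquad v_{n+1}=v_n-\mu^2\sin\psi_n+O(E^{1.4}).
\end{equation}

While $|v|\le3\mu$, the energy $\mathcal E=v^2/(2\mu^2)-\cos\psi$ changes in one
step by
\[
O(E^{1.4}/\mu+\mu^2+E^{0.9})=O(E^{0.89}).
\]
We follow orbits up to the time $n_*=\lceil\ep^{-5}/\mu\rceil\le E^{-0.52}$, so
the total change is $O(E^{0.37})$. Comparing (\ref{dI}) with (\ref{pe}) gives
\[
I_n-I_0=k(v_n-v_0)/\sigma+O(E^{0.87})=O(E^{0.47}).
\]
By induction, an orbit with $I_0-I^\circ=O(E^{0.47})$ and $\mathcal E_0\le2$
stays in the region, with $|v|\le3\mu$, up to time $n_*$.

\emph{Two orbits.} Take two initial points with the same angles and $\psi_0=0$.
Choose their actions on the line $I^\circ+\R k$ so that
$v_0^\pm=2(1\pm\ep^8)\mu$. In the amplitudes $A$, their distance is at most
$C\ep^7\mu$.

The first orbit keeps $\mathcal E\ge1+3\ep^8$, so $|v|\ge2\ep^4\mu$. The steps of
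$v$ are too small to change its sign. Hence $\psi^+_{n_*}\ge1/\ep$. The second
orbit keeps $\cos\psi\ge-1+3\ep^8$. Its steps in $\psi$ are $O(\mu)$, so
$|\psi^-_n|<\pi$ throughout.

It follows that $\psi^+_{n_*}-\psi^-_{n_*}>2|k|$, so some difference
$|\varphi^+_j-\varphi^-_j|$ exceeds $2$ at time $n_*$. It starts at zero and
changes by $o(1)$ in each step. At some time $n\le n_*$ it therefore lies in
$[1,2]$, and the two orbits are at distance at least $c\sqrt\beta\,r$. The map
$\Psi_0\circ\Phi_0$ is $O(r^2)$-close to the identity and has bounded derivative.
So the corresponding orbits of $F$ obey the same two distance estimates.

\emph{Comparison with a reduction.} Let $(W,T)$ be any reduction. By the
contraction principle, $W(\mathbb D_r)$ contains $\mathbb D_{r-r^{3/2}}$, and
hence both initial points. The definition gives $\mathrm{Lip}\,W\le3/2$,
$\mathrm{Lip}\,W^{-1}\le2$ and $\mathrm{Lip}\,T^n\le1+n$. If the reduction were
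valid up to time $n_*$, the two orbits would stay within
\[
2r^3+Cn_*\ep^7\mu\le3r^3
\]
of each other. This is a contradiction. Thus $\cT\le n_*$, and (\ref{mu}) gives
$n_*\le E^{-1/2-10\sqrt\eta}$, which is the assertion.
\end{proof}

\subsection{Location of the First Resonance}

We now prove Theorem \ref{th2}. The constants in the measure estimates below
depend only on the box $\Theta\times\cA$. For $|\beta|\le1/4$, define $K_\beta$
in the same way as $K$, but with $[0,\ep]^d$ replaced by
$\ep[\beta,1-\beta]^d$. For $\beta>0$ we have $K_{-\beta}\le K\le K_\beta$.

For fixed $a$ and $I=O(\ep)$, the map $\theta\mapsto\theta+BI$ is $C^1$-close to
the identity. So, uniformly in $k\ne0$,
\begin{equation}\label{slab}
\mathrm{meas}\{\theta\in\Theta:\ \dist(k\cdot(\theta+BI),2\pi\Z)\le y\}\le Cy .
\end{equation}
We use this three times, recalling that $\ep=Q^{-d-1}$.

(i) If $K_{-\beta}<\kappa Q$, then $\dist(k\cdot\theta,2\pi\Z)\le C\ep|k|$ for
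some $0<|k|<\kappa Q$. This occurs on a set of measure at most $C\kappa^{d+1}$.

(ii) Let $I_c$ be the centre of $[0,\ep]^d$. Dirichlet's theorem provides
$k\in2\Z^d$ with
\[
0<|k|\le Q/\kappa,\qquad\dist(k\cdot(\theta+BI_c),2\pi\Z)\le C(\kappa/Q)^d .
\]
Outside a set of measure $C\kappa^d$, every such $k$ has $|k|>Q$. On
$\ep[1/4,3/4]^d$, the function $k\cdot B(I-I_c)$ then covers a symmetric interval
of length at least $c\ep|k|\ge cQ^{-d}$. For small $\kappa$, this gives
$K_\beta\le Q/\kappa$.

(iii) Suppose that $K_{-\beta}<K_\beta\le Q/\kappa$. Then some resonance with
$|k|\le Q/\kappa$ meets the larger cube but not the smaller one. Thus
$\dist(k\cdot(\theta+BI),2\pi\Z)\le C\beta\ep|k|$ at a vertex $I$ of
$[0,\ep]^d$. This occurs on a set of measure at most $C\beta\kappa^{-d-1}$.

Choose first $\kappa$ and then $\beta>0$ small. Outside a set of arbitrarily
small measure we then have
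\begin{equation}\label{good}
\kappa Q\le K_{-\beta}=K=K_\beta\le Q/\kappa .
\end{equation}
Next choose $\eta$ small, with $5\sqrt\eta\le\gamma$; this fixes $M$. Finally
choose $\Theta'$ so that $\Theta\setminus\Theta'$ has small measure. Assume from
now on that $\theta\in\Theta'$ and that (\ref{good}) holds.

\emph{Lower bound for $\cT$.} Let $k\in2\Z^d$, $0<|k|<K=K_{-\beta}$, and
$I\in[0,\ep]^d$. Then $k\cdot(\theta+BI)$ is at distance at least
$c\beta\ep|k|$ from $2\pi\Z$. Since $\nabla h=\theta+BI+O(\ep^2)$, condition
(\ref{nr}) holds with $N=3$. Theorem \ref{th1} gives
$\cT\ge\ep^{-(1/4-\gamma)K}$.

\emph{Upper bound for $\cT$.} Take a resonant hyperplane of order $|k|=K$ that
meets $\theta+\ep B[\beta,1-\beta]^d$. By the minimality of $K$, it lies in
$\Gamma_k$ modulo $2\pi$. Its part $\Sigma$ inside
$\theta+\ep B[\beta/2,1-\beta/2]^d$ has volume at least $c(\beta\ep)^{d-1}$. For
$\omega\in\Sigma$ satisfying (\ref{A}), we have
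$I^\circ\in\ep[\beta/3,1-\beta/3]^d$. By Lemma \ref{pend}, it is enough that one
point of $\Sigma$ satisfy (\ref{A}), (\ref{B}), (\ref{C}) and (\ref{D}).

Consider all quadruples $(k,\omega,a,\theta)$ with
$\kappa Q\le|k|\le Q/\kappa$, $\omega\in\Gamma_k$, $a\in\cA$ and
$\theta\in\Theta'$, where $\theta$ is within Euclidean distance $C_1\ep$ of
$\omega$. Give them the product measure multiplied by $\ep^{1-d}$. The total mass
is at most
\[
C\ep\sum_{|k|\le Q/\kappa}|k|\le C\kappa^{-d-1}.
\]
We estimate the mass on which each condition fails, as $\ep\to0$.
\begin{itemize}
\item Condition (\ref{A}) fails with $\nu_k$-probability $O(|k|^d\ep)=o(1)$. This
contributes mass $o(1)$.

\item By Lemma \ref{arith} and Markov's inequality,
$\|b_k(\omega)\|\ge\ep^{\eta|k|}$ with $\nu_k$-probability $1-o(1)$. For $d=1$
this gives (\ref{B}). For $d\ge2$ we use the Remez inequality of \cite{BG}. For a
real polynomial $P$ of degree at most $n$ and a measurable set $Y\subset\cA$, it
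states that
\[
\sup_\cA|P|\le\big(4\dim\cA\cdot\mathrm{vol}\,\cA/\mathrm{vol}\,Y\big)^n\sup_Y|P| .
\]
Also $\|P\|\le C^n\sup_\cA|P|$. Taking $n=|k|$, we get
$|b_k(\omega,a)|\ge\ep^{\eta|k|}\|b_k(\omega)\|$ outside a set of $a$ of measure
$O(\ep^\eta)$. Thus (\ref{B}) fails on mass $o(1)$.

\item If all $|k_ik_j|/|k|^2$ with $i\ne j$ are below a small constant, one
diagonal term dominates $k\cdot Bk$, and (\ref{D}) holds. Otherwise
$k\cdot Bk/|k|^2$ is affine in some $a_{ij}$, with slope bounded away from zero.
So (\ref{D}) fails on mass $O(\ep^{1/2})$.

\item Where (\ref{A}) and (\ref{B}) hold, Lemma \ref{cont} shows that (\ref{C})
fails on mass at most $C\kappa^{-d-1}e^{-1/\sqrt\eta}$.
\end{itemize}
A parameter $(\theta,a)$ for which every point of $\Sigma$ fails contributes at
least $c\beta^{d-1}$ to the density of this mass. By Fubini's theorem, such
parameters have measure at most
\[
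C\beta^{1-d}\kappa^{-d-1}e^{-1/\sqrt\eta}+o(1).
\]
This is arbitrarily small, because $\eta$ was chosen after $\kappa$ and $\beta$.
For the remaining parameters, Lemma \ref{pend} gives
$\cT\le\ep^{-(1/4+\gamma)K}$. Theorem \ref{th2} is proved. \hfill$\square$

\section{Conclusion}

We have constructed a resummed RG map near a non-resonant elliptic fixed point of
any analytic symplectic map. Like the regularized maps of \cite{GN}, it is
symplectic, conserves $d$ actions and is exactly solvable. It follows both
amplitudes and phases for $\ep^{-(1/4-o(1))K}$ iterations. For the coupled cubic
maps in every dimension this time is optimal among all reductions, including the
constant $1/4$. The limit of the exponentiation method can therefore be read off
from its lowest-order frequency formula.

Optimality has been proved in measure, and not for each individual parameter.
Hyperbolic fixed points and resonant linear parts are not treated. The bound also
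does not apply to RG maps that retain resonant terms, such as those of
\cite{GN2}, and their best validity time remains to be determined.

\end{document}
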